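\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}
\title[Powers of general linear forms]{Powers of general linear forms in two
variables in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hilbert function of an ideal generated by arbitrary powers
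of any number of general linear forms in two variables, over a field of
positive characteristic. The case of three forms is a theorem of Han. The
answer is expressed in terms of carries in base $p$, and shows that every
departure from the formula of characteristic $0$ is caused by a
$\GL_2$-invariant ideal. We also obtain a closed formula for the syzygy gap
fractal of any number of general lines, and the Hilbert--Kunz functions of
generic two-dimensional diagonal complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

In characteristic $0$, an ideal
$I=(\ell_1^{a_1},\dots,\ell_n^{a_n})\subseteq k[x,y]$ generated by powers of
pairwise independent linear forms is as large in each degree as a dimension
count allows. This fact goes back to Jordan's lemma on binary forms (see
\cite{ik}), and it is the starting point for the study of power ideals in
more variables; see the survey \cite{flos}. In characteristic $p$ it fails
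at once, since $(x+y)^p=x^p+y^p$. Moreover, a relation of this kind persists
when the exponents are perturbed, so the Hilbert function depends on the
position of $(a_1,\dots,a_n)$ with respect to every power of $p$.

For $n=3$ the problem was solved in Han's thesis \cite{han}, and Monsky
\cite{mason} later gave a proof based on Mason's theorem. Han's result
underlies the computation of Hilbert--Kunz functions of diagonal
hypersurfaces \cite{hm}, and governs the weak Lefschetz property for monomial
complete intersections in three variables \cite{lz,bk}. With four or more
linear forms the answer depends on their moduli. Work in that setting has
concentrated on ideals with three generators, such as
$(x^q,y^q,\ell_1^{a_1}\cdots\ell_n^{a_n})$ for $q$ a power of $p$. Their
colengths are known to be self-similar over finite fields \cite{mt}, and
there are structure theorems and upper bounds for the associated ``syzygy gap
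fractals'' \cite{mason,te}. To our knowledge, no formula has been available
for either kind of ideal when $n\geq 4$, even for general linear forms.

In this paper we give such formulas for general linear forms, with no
restriction on $n$, on $p$, or on the exponents. Throughout, $k$ is an
algebraically closed field of characteristic $p>0$, and $S=k[x,y]$. We write
$c_+=\max(c,0)$. A statement holds for {\bf general} $\ell_i$ if it holds on
a dense open set of tuples of linear forms, which may depend on the
exponents. A subspace of $S$ is {\bf invariant} if it is preserved by
$\GL_2(k)$. We need one further definition.

\begin{defn}\label{carry} For $0\leq u\leq d$, the {\bf carry set} of $u$ is
$$C_d(u)=\{q\in\{p,p^2,\dots\} : (u \bmod q)>(d \bmod q)\}.$$
This is the set of places receiving a carry when $u$ and $d-u$ are added in
base $p$. A subset $U\subseteq\{0,\dots,d\}$ is {\bf carry-closed} if
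$u\in U$ and $C_d(u)\subseteq C_d(v)$ imply $v\in U$.
\end{defn}

Here is the classical statement, in the form given by Geramita and Schenck.

\begin{thm}\label{classical} \cite{gs} Over a field of characteristic $0$,
let $\ell_1,\dots,\ell_n$ be pairwise independent linear forms in two
variables. Then the quotient by $(\ell_1^{a_1},\dots,\ell_n^{a_n})$ has
dimension
$$\Big(d+1-\sum_i(d+1-a_i)_+\Big)_+$$
in degree $d$.
\end{thm}

We call this the {\bf expected} Hilbert function. In positive characteristic
we prove:

\begin{thm}\label{main} Let $n\geq 2$, let $a_1,\dots,a_n$ be nonnegative
integers, and set $\nu(u)=\#\{i:a_i\leq u\}$. Let
$I=(\ell_1^{a_1},\dots,\ell_n^{a_n})\subseteq S$, with the $\ell_i$ general.
\begin{itemize}
\item[a)] For every $d\geq 0$,
$$\dim_k(S/I)_d=\max_U\ \sum_{u\in U}\big(1-\nu(u)\big),$$
where $U$ runs over the carry-closed subsets of $\{0,\dots,d\}$.
\item[b)] There is an invariant ideal $\fa\subseteq I$, depending only on the
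exponents and not on the $\ell_i$, such that $I/\fa$ is the direct sum of the
principal ideals of $S/\fa$ generated by the $\ell_i^{a_i}$.
\end{itemize}
\end{thm}

The choices $U=\emptyset$ and $U=\{0,\dots,d\}$ give the expected value, and
for $d<p$ there are no others. In Corollary \ref{products} we treat more
generally ideals whose generators are products of powers of distinct general
linear forms.

In two situations the maximum can be replaced by explicit inequalities. The
first is that of three generators, where Han's formula extends to any number
of linear factors (Theorem \ref{gap}). This determines the syzygy gap fractal
of general lines (Corollary \ref{fractal}). The second is that of equal
exponents, where we obtain the following extension of the criterion of
Brenner and Kaid \cite{bk} for $n=3$.

\begin{thm}\label{equal} Let $n\geq 3$. For general $\ell_i$, the ideal
$(\ell_1^a,\dots,\ell_n^a)$ fails to have the expected Hilbert function if
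and only if there are a power $q>1$ of $p$ and a positive integer $c$, with
nonzero remainder $r$ modulo $n-1$, such that
$$-(q-1)r<n(a-qc)<(q-1)(n-1-r).$$
\end{thm}

As an application, we compute in \S\ref{s-further} the Hilbert--Kunz
functions of generic two-dimensional diagonal complete intersections. In the
standard graded case we determine exactly the primes for which the
Hilbert--Kunz multiplicity attains the usual lower bound.

The proof of Theorem \ref{main} has three ingredients. A Wronskian argument
shows that a vanishing condition at a general point can be replaced, at a
known cost, by one whose order is a multiple of $p$. Once all orders are
multiples of $p$, the problem is the Frobenius pullback of a problem in lower
degree. Finally, the invariant subspaces which explain the answer in lower
degrees fit together into a module, and so can be pulled back as well. The
first two ingredients are developed in \S\ref{s-wronskian}, and the third in
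\S\ref{s-invariant}.

The reduction to Frobenius pullbacks by differentiation appears, for three
generators, in \cite{mason}. It also appears in Osserman's criterion for
three-point covers \cite[\S 2]{os}, where the obstructions are Frobenius
pullbacks with added base points. Our Wronskian lemma is a variant of a
standard fact about order sequences of linear series \cite{sv,gv}.

\section{Vanishing conditions and Wronskians}\label{s-wronskian}

It is convenient to work with generic linear forms, and to regard a syzygy as
a vector of forms subject to vanishing conditions. We set this up first, and
then prove the recursion on which all our results depend.

\begin{notn} Let $K=k(t_1,\dots,t_n)$, with the $t_j$ indeterminates. Put
$S_K=K[x,y]$ and $\ell_j=x-t_jy$. A subscript $K$ denotes extension of
scalars. For $a\in\Z^n$ we write $|a|=\sum_j|a_j|$, and for
$T\subseteq\{1,\dots,n\}$ we write $\one_T$ for the indicator vector.

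Fix a finite-dimensional $k$-vector space $W$ and nonzero linear functionals
$\lambda_1,\dots,\lambda_n$ on $W$. For $a\in\N^n$, let $Z(a)$ be the kernel
of the map
\begin{equation}\label{eval}
S_K\otimes_k W\longrightarrow\bigoplus_j S_K/(\ell_j^{a_j}),\qquad
h\longmapsto(\lambda_j(h))_j,
\end{equation}
and set $z_d(a)=\dim_K Z(a)_d$. Finally, let $\Phi$ be the $k$-algebra
endomorphism of $S_K$ raising each of $x,y,t_1,\dots,t_n$ to the $p$th power.
It acts on $S_K\otimes W$ through the first factor.
\end{notn}

\begin{lem}\label{basic} The graded module $Z(a)$ is free of rank
$w=\dim W$. The degrees $e_1(a)\leq\dots\leq e_w(a)$ of a homogeneous basis
satisfy:
\begin{itemize}
\item[(i)] $\sum_i e_i(a)=|a|$ and $z_d(a)=\sum_i(d+1-e_i(a))_+$;
\item[(ii)] if $a_j\leq a'_j$ for all $j$, then $e_i(a)\leq e_i(a')$ for all
$i$;
\item[(iii)] $Z(pa)$ is generated by $\Phi(Z(a))$, and $e_i(pa)=p\,e_i(a)$.
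\end{itemize}
\end{lem}

\begin{proof} The image of \eqref{eval} has no $y$-torsion, so it has
projective dimension at most $1$. Hence $Z(a)$ is free, and its rank is $w$
because the image is a torsion module. Some vector of $W$ is killed by no
$\lambda_j$, so the Chinese remainder theorem shows that \eqref{eval} is
surjective in degrees $d\geq|a|-1$. Comparing dimensions in large degree
gives (i).

For (ii), we have $Z(a')\subseteq Z(a)$, and $e_i$ is the least $d$ for which
the elements of degree at most $d$ generate a module of rank at least $i$.
For (iii), the map $\Phi$ is flat and $\Phi(\ell_j)=\ell_j^p$. Base change
along $\Phi$ therefore carries the map \eqref{eval} for $a$ to the one for
$pa$, and commutes with taking kernels.
\end{proof}

The surjectivity in degrees $d\geq|a|-1$ holds for any distinct values of the
$t_j$ in $k$. In each of the remaining degrees, the rank of \eqref{eval} is
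the generic one on a dense open set. Thus the numbers $z_d(a)$ are also the
dimensions obtained for general linear forms over $k$.

\begin{ex}\label{syzygy} Partition $\{1,\dots,n\}$ into sets $B_1,\dots,B_r$
with $r\geq 2$, and put $f_i=\prod_{j\in B_i}\ell_j^{a_j}$. Let
$W\subseteq k^r$ be the space of vectors with sum $0$, and for $j\in B_i$ let
$\lambda_j$ be the $i$th coordinate. Then $(g_i)_i\mapsto(g_if_i)_i$
identifies the syzygy module of $f_1,\dots,f_r$ with $Z(a)$. For
$I=(f_1,\dots,f_r)$ we obtain
\begin{equation}\label{hilbert}
\dim_K(S_K/I)_d=d+1-\sum_i(d+1-\deg f_i)_++z_d(a).
\end{equation}
Evaluating the Hilbert series at $1$ gives
\begin{equation}\label{length}
\dim_K S_K/I=\frac12\Big(\sum_i e_i(a)^2-\sum_i(\deg f_i)^2\Big).
\end{equation}
\end{ex}

The generality of the linear forms enters through the next lemma. Between two
consecutive multiples of $p$, successive vanishing conditions are independent
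until they have all been exhausted.

\begin{lem}\label{wronskian} Let $F$ be a field of characteristic $p$, and
let $F(t)$ be an extension with $t^p\in F$ and $t\notin F$. Let $V$ be a
finite-dimensional $F$-vector space and $\phi:V\to F[x]$ a linear map. Set
$$z(c)=\dim_{F(t)}\{v\in V\otimes_F F(t):(x-t)^c\text{ divides }\phi(v)\}.$$
Then for $b\geq 0$ and $0\leq s\leq p$,
$$z(pb+s)=\max\{z(pb)-s,\ z(pb+p)\}.$$
\end{lem}

\begin{proof} The polynomial $(x-t)^p=x^p-t^p$ lies in $F[x]$. We may
therefore replace $V$ by the subspace on which $(x-t)^{pb}$ divides $\phi$,
and divide $\phi$ by this factor. This reduces us to $b=0$.

Choose $g_1,\dots,g_\rho\in F[x]$ representing a basis of the image of $V$ in
$F[x]/(x^p-t^p)$, so that $\rho=z(0)-z(p)$. Evaluation at $t$ identifies this
quotient with the field $F(t)$, and identifies $d/dx$ with the derivation
$d/dt$, whose field of constants is $F$. The elements $g_l(t)$ are linearly
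independent over the constants. By the Wronskian criterion, which is valid in
any differential field (see \cite{ka}), the matrix
$$\big(g_l^{(i)}(t)\big)_{0\leq i<\rho,\ 1\leq l\leq\rho}$$
is invertible.

Since $s\leq p$, a polynomial is divisible by $(x-t)^s$ if and only if its
derivatives of order less than $s$ vanish at $t$. These conditions thus have
rank $\min(s,\rho)$, and $z(s)=z(0)-\min(s,\rho)$ as asserted.
\end{proof}

\begin{prop}\label{rounding} Write $a=pb+s$ with $b\in\N^n$ and
$0\leq s_j<p$. For each $j$ and $d$,
\begin{equation}\label{onestep}
z_d(a)=\max\big\{z_d(a-s_j\one_{\{j\}})-s_j,\ \
z_d(a+(p-s_j)\one_{\{j\}})\big\}.
\end{equation}
Consequently,
\begin{equation}\label{allsteps}
z_d(a)=\max_{T\subseteq\{1,\dots,n\}}
\Big\{z_d\big(p(b+\one_T)\big)-\sum_{j\notin T}s_j\Big\}.
\end{equation}
\end{prop}

\begin{proof} Let $F=k(t_1,\dots,t_j^p,\dots,t_n)$, so that $K=F(t_j)$. The
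conditions with index different from $j$ are defined over $F$, and cut out a
subspace $V\subseteq F[x,y]_d\otimes W$. Lemma \ref{wronskian}, applied with
$\phi(h)=\lambda_j(h)(x,1)$, gives \eqref{onestep}. Using \eqref{onestep} for
$j=1,\dots,n$ in turn gives \eqref{allsteps}.
\end{proof}

\section{Invariant subspaces and the Hilbert function}\label{s-invariant}

We now solve the recursion \eqref{allsteps} and deduce Theorem \ref{main}.
Each invariant subspace of $S_d\otimes W$ gives a lower bound for $z_d(a)$,
and the point is to show that one of these bounds is attained. Here
$\GL_2(k)$ acts on $S\otimes W$ through the first factor. When $d$ is
understood, we write $m_u=x^uy^{d-u}$.

We use the two-variable case of a theorem of Doty \cite{doty} (see also
\cite[\S 2]{carry}): a subspace of $S_d$ is invariant if and only if it is
the span of $\{m_u:u\notin U\}$ for some carry-closed set $U$.

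\begin{lem}\label{invariants} The invariant subspaces of $S_d\otimes W$ are
the spaces $\bigoplus_{u=0}^d m_u\otimes W_u$, where the $W_u$ are subspaces
of $W$ such that $W_v\subseteq W_u$ whenever $C_d(u)\subseteq C_d(v)$.
\end{lem}

\begin{proof} An invariant subspace is the sum of its weight spaces for the
diagonal torus, so it has the form $N=\bigoplus_u m_u\otimes W_u$. For any
$N$ of this form and any $\omega\in W$, put
$M_\omega=\{f\in S_d:f\otimes\omega\in N\}$. This is the span of the $m_u$
with $\omega\in W_u$, and $N=\sum_\omega M_\omega\otimes\omega$. Hence $N$ is
invariant if and only if every $M_\omega$ is invariant. Doty's theorem turns
this into the stated condition.
\end{proof}

Let $N=\bigoplus_u m_u\otimes W_u$ be invariant, and let $Q_j(N)$ be the
image of $\lambda_j(N)_K$ in $S_K/(\ell_j^{a_j})$. The space $\lambda_j(N)$
is preserved by $x\mapsto x+ty$ for every $t\in k$. As $k$ is infinite,
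$\lambda_j(N)_K$ is preserved by $x\mapsto x+t_jy$, which carries $\ell_j$ to
$x$. Therefore
\begin{equation}\label{rank}
\dim_K Q_j(N)=\#\{u:0\leq u\leq d,\ u<a_j,\ \lambda_j(W_u)\neq 0\}.
\end{equation}

\begin{defn} For $N\subseteq S_d\otimes W$ invariant, set
$$\chi_a(N)=\dim_k N-\sum_j\dim_K Q_j(N).$$
We say that $N$ is {\bf $a$-interpolating} if \eqref{eval} maps $N_K$ onto
$\bigoplus_j Q_j(N)$.
\end{defn}

The kernel of $N_K\to\bigoplus_j Q_j(N)$ is $N_K\cap Z(a)_d$, so
\begin{equation}\label{lower}
z_d(a)\geq\chi_a(N).
\end{equation}
Equality holds if and only if $N$ is $a$-interpolating and
$Z(a)_d\subseteq N_K$.

\begin{lem}\label{module} Let $N(a)_d$ be the sum of all $a$-interpolating
invariant subspaces of $S_d\otimes W$. Then $N(a)_d$ is $a$-interpolating,
and $N(a)=\bigoplus_d N(a)_d$ is an $S$-submodule of $S\otimes W$.
\end{lem}

\begin{proof} We have $Q_j(N+N')=Q_j(N)+Q_j(N')$, so a sum of
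$a$-interpolating subspaces is $a$-interpolating. If $N$ is invariant, then
so is $xN+yN$, and
$$Q_j(xN+yN)=xQ_j(N)+yQ_j(N).$$
Since \eqref{eval} is $S_K$-linear, $xN+yN$ is $a$-interpolating whenever
$N$ is.
\end{proof}

\begin{thm}\label{attained} For all $a\in\N^n$ and $d\geq 0$,
$$z_d(a)=\max_N\chi_a(N),$$
where $N$ runs over the invariant subspaces of $S_d\otimes W$.
\end{thm}

\begin{proof} By \eqref{lower}, it suffices to find $N$ with
$\chi_a(N)\geq z_d(a)$. We induct on $d$, for all $a$ at once. For $d=0$,
take $N$ to be the intersection of the kernels of the $\lambda_j$ with
$a_j>0$.

Let $d\geq 1$. By \eqref{allsteps}, there is $b\in\N^n$ with
\begin{equation}\label{choice}
z_d(a)=z_d(pb)-\sum_j(a_j-pb_j)_+.
\end{equation}
By the induction hypothesis and the criterion for equality in \eqref{lower},
we have $Z(b)_e\subseteq(N(b)_e)_K$ for every $e<d$.

Let $N'\subseteq S\otimes W$ be the $S$-submodule generated by $\Phi(N(b))$.
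For $g\in\GL_2(k)$ we have $g\,\Phi(h)=\Phi(g^{(p)}h)$, where $g^{(p)}$ is
obtained by raising the entries of $g$ to the $p$th power. Thus $N'$ is
invariant.

The module $N'_K$ is the base change of $N(b)_K$ along the flat map $\Phi$,
and flat base change commutes with taking images. By Lemma \ref{module}, each
graded piece of $N'$ is therefore $pb$-interpolating. By Lemma
\ref{basic}(iii), $Z(pb)_d$ lies in the module generated by the
$\Phi(Z(b)_e)$ with $e\leq d/p$. Since $d/p<d$, it lies in $N'_K$. Hence
$z_d(pb)=\chi_{pb}(N'_d)$.

Finally, by \eqref{rank}, replacing the exponent $pb_j$ by $a_j$ increases
the dimension of $Q_j(N'_d)$ by at most $(a_j-pb_j)_+$. Together with
\eqref{choice}, this gives
$$\chi_a(N'_d)\geq\chi_{pb}(N'_d)-\sum_j(a_j-pb_j)_+=z_d(a).$$
\end{proof}

For syzygy modules, the maximum can be taken over a finite set. By
\eqref{hilbert}, the following determines the Hilbert function of any ideal
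generated by products of powers of distinct general linear forms.

\begin{cor}\label{products} In the situation of Example \ref{syzygy}, put
$n_i(u)=\#\{j\in B_i:a_j>u\}$. Then
$$z_d(a)=\max_{(T_u)}\ \sum_{u\,:\,T_u\neq\emptyset}
\Big(\#T_u-1-\sum_{i\in T_u}n_i(u)\Big).$$
Here $(T_u)_{0\leq u\leq d}$ runs over the families of subsets of
$\{1,\dots,r\}$, none of cardinality $1$, such that $T_v\subseteq T_u$
whenever $C_d(u)\subseteq C_d(v)$.
\end{cor}

\begin{proof} Given $N=\bigoplus_u m_u\otimes W_u$ as in Lemma
\ref{invariants}, let $T_u$ be the set of coordinates which are not
identically zero on $W_u$. This is a family of the stated kind. Enlarge each
$W_u$ to the space of all vectors of $W$ supported on $T_u$. This keeps $N$
invariant and leaves the numbers \eqref{rank} unchanged, so it does not
decrease $\chi_a(N)$. For the enlarged space, $\chi_a$ is the displayed sum.
Every family $(T_u)$ arises in this way, so the corollary follows from
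Theorem \ref{attained}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Apply Corollary \ref{products}
with $B_i=\{i\}$. The term belonging to a nonempty $T_u$ is
$\#\{i\in T_u:a_i\leq u\}-1$. This is at most $\nu(u)-1$, with equality for
$T_u=\{1,\dots,n\}$. The set $U=\{u:T_u=\emptyset\}$ is carry-closed, and
every carry-closed set occurs. Hence
\begin{equation}\label{syzformula}
z_d(a)=\max_U\sum_{u\notin U}(\nu(u)-1).
\end{equation}
Since $d+1-\sum_i(d+1-a_i)_+=\sum_{u=0}^d(1-\nu(u))$, part a) follows from
\eqref{hilbert}.

For b), let $M\subseteq S_d$ be invariant, spanned by the $m_u$ with
$u\notin U$. Consider the addition map
$$\sigma_M:\bigoplus_i\big(M_K\cap(\ell_i^{a_i})\big)\longrightarrow M_K.$$
As in \eqref{rank}, the dimension of its source minus that of its target is
$\sum_{u\notin U}(\nu(u)-1)$. Its kernel is contained in $Z(a)_d$. So $U$
attains the maximum in \eqref{syzformula} if and only if $\sigma_M$ is
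surjective with kernel $Z(a)_d$.

Surjectivity of $\sigma_M$ is preserved under sums of subspaces, and under
passing from $M$ to $xM+yM$. The sum of all $M$, in all degrees, for which
$\sigma_M$ is surjective is thus an invariant ideal $\fa$, and each
$\sigma_{\fa_d}$ is surjective. Moreover, $\fa_d$ contains a subspace
attaining the maximum in \eqref{syzformula}, so $\sigma_{\fa_d}$ has kernel
$Z(a)_d$. Therefore $\fa_d$ itself attains the maximum.

This last property is purely numerical. The same dimension count then shows
that for general $\ell_i$ over $k$, the map $\sigma_{\fa_d}$ is surjective
and its kernel contains every syzygy of degree $d$. Surjectivity gives
$\fa\subseteq I$. Now suppose that $h_i\in(\ell_i^{a_i})_d$ and
$\sum h_i\in\fa$. Write $\sum h_i=\sum h'_i$ with
$h'_i\in\fa_d\cap(\ell_i^{a_i})$. Then $(h_i-h'_i)_i$ is a syzygy, so all its
entries lie in $\fa$. Hence every $h_i$ lies in $\fa$, and the sum in b) is
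direct.
\end{proof}

\section{Numerical results: three generators}\label{s-three}

In this section we take $r=3$ in Example \ref{syzygy}, and write
$D_i=\deg f_i$. The syzygy module has rank $2$, and is determined by the
{\bf syzygy gap} $\delta(a)=e_2(a)-e_1(a)$. It is quickest to compute the gap
directly from \eqref{onestep}. When each $f_i$ is a power of a single linear
form, the following is Han's theorem.

\begin{thm}\label{gap} Let $f_1,f_2,f_3$ be products of powers of distinct
general linear forms, with combined exponent vector $a\in\N^n$. Then
$\delta(a)$ is the largest of the following numbers:
\begin{itemize}
\item[(i)] $0$;
\item[(ii)] $2D_i-|a|$, for $i=1,2,3$;
\item[(iii)] $q-|a-qb|$, for $q\in\{1,p,p^2,\dots\}$ and $b\in\N^n$ with
$|b|$ odd.
\end{itemize}
\end{thm}

\begin{proof} By Lemma \ref{basic} we have
$$\delta(a)=|a|-2e_1(a),\qquad\delta(pa)=p\,\delta(a),\qquad
|\delta(a)-\delta(a')|\leq|a-a'|.$$
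The Koszul syzygy between the two generators other than $f_i$ has degree
$|a|-D_i$, so $\delta(a)\geq 2D_i-|a|$. If $|b|$ is odd then
$\delta(b)\geq 1$, so $\delta(a)\geq\delta(qb)-|a-qb|\geq q-|a-qb|$. Thus
$\delta(a)$ is at least each of the listed numbers.

We show by induction on $|a|$ that $\delta(a)$ is at most one of them. This
is clear if $\delta(a)=0$. If $\delta(a)=1$, then $|a|$ is odd, and we take
$q=1$ and $b=a$. Suppose from now on that $\delta(a)\geq 2$.

We claim that if $p\nmid a_j$, then $a_j$ can be moved to an adjacent
multiple of $p$ in such a way that $\delta$ increases by the distance moved.
Let $s$ be the remainder of $a_j$ modulo $p$, and let $a^-$ and $a^+$ be the
vectors obtained by rounding $a_j$ down and up. Put $d=e_1(a)$, so that
$z_d(a)=1$. By \eqref{onestep}, either $z_d(a^+)=1$ or $z_d(a^-)=s+1$.

In the first case $e_1(a^+)=d$, so $\delta(a^+)=\delta(a)+p-s$. In the second
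case we must have $e_2(a^-)>d+1$, since otherwise
$$z_d(a^-)=2(d+1)-(|a|-s)=s+2-\delta(a)\leq s.$$
Hence $e_1(a^-)=d-s$, and $\delta(a^-)=\delta(a)+s$. This proves the claim.

Applying the claim to each coordinate in turn, we find $b\in\N^n$ with
$b_j\leq\lceil a_j/p\rceil\leq a_j$ for all $j$, and
\begin{equation}\label{descent}
\delta(a)=p\,\delta(b)-|a-pb|.
\end{equation}
If $b=a$, this gives $\delta(a)=|a|$, so there is a syzygy of degree $0$.
Then two of the $f_i$ are constant, and $\delta(a)$ is one of the numbers
(ii).

Otherwise $|b|<|a|$. Since $\delta(b)>0$, the induction hypothesis shows that
$\delta(b)$ is one of the numbers (ii) or (iii) for $b$. Each expression (ii)
is a linear function $L$ of the exponents with coefficients $\pm1$, so
$pL(b)-|a-pb|\leq L(a)$. For (iii), the triangle inequality gives
$$p\big(q-|b-qb'|\big)-|a-pb|\leq pq-|a-pqb'|.$$
In either case \eqref{descent} completes the induction.
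\end{proof}

The syzygy gap fractal attached in \cite{mason,te} to the maximal ideal and
to $\ell_1,\dots,\ell_n$ is the function sending $a/Q$ to $Q^{-1}$ times the
syzygy gap of $(x^Q,y^Q,\prod_j\ell_j^{a_j})$, where $Q$ is a power of $p$.
For general lines, it has the following closed form.

\begin{cor}\label{fractal} Let $Q$ be a power of $p$, let $a\in\N^n$, and let
$f=\prod_j\ell_j^{a_j}$ with the $\ell_j$ general. The syzygy gap of
$(x^Q,y^Q,f)$ is
$$\delta=\max\Big\{0,\ \ |a|-2Q,\ \ \max_{q,b}\big(q-|a-qb|\big)\Big\},$$
where $q\in\{1,p,\dots,Q\}$ and $b\in\N^n$ has odd sum. Moreover,
$$\dim_k S/(x^Q,y^Q,f)=Q|a|-\frac{|a|^2}{4}+\frac{\delta^2}{4}.$$
\end{cor}

\begin{proof} The span of $x^Q$ and $y^Q$ is also the span of the $Q$th
powers of two further general linear forms. We may thus apply Theorem
\ref{gap} to the vector $(Q,Q,a)$. Of the numbers (ii), only $|a|-2Q$ can be
positive.

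Consider the number (iii) attached to $q$ and a vector $(b',b'',b)$. If
$q\leq Q$, it can be positive only when $b'=b''=Q/q$. In that case $|b|$ is
odd, and the number is $q-|a-qb|$. Now let $q>Q$. If $b'=b''=0$, then
$|a-qb|\geq q-|a|$, so the number is at most $|a|-2Q$. Otherwise
$|Q-qb'|+|Q-qb''|\geq(q-Q)+Q=q$, and the number is not positive. This proves
the first formula, and the second follows from \eqref{length}.
\end{proof}

\begin{rem} For arbitrary distinct lines, Monsky \cite{mason} showed that the
fractal has height at most $(n-2)/Q$ at a local maximum $a/Q$ with $Q>1$ and
some $a_j$ prime to $p$. See \cite{te} for a generalization. The claim in the
proof of Theorem \ref{gap} shows that for generic lines the height is at most
$1/Q$, whatever the value of $n$.
\end{rem}

\section{Numerical results: equal exponents}\label{s-equal}

We next prove Theorem \ref{equal}. Throughout this section $n\geq 3$ and
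$w=n-1$. For an integer $a\geq 0$, the symbols $z_d(a)$ and $e_i(a)$ refer to
the syzygies of $\ell_1^a,\dots,\ell_n^a$. Thus $e_i(a)\geq a$ and
$\sum_{i=1}^w e_i(a)=na$.

We call $a$ {\bf balanced} if $e_w(a)-e_1(a)\leq 1$. By \eqref{hilbert}, the
Hilbert function in degrees $d\geq a-1$ is $\sum_i(e_i-d-1)_+$, while the
expected value is $(\sum_i(e_i-d-1))_+$. In lower degrees both are $d+1$.
Hence the Hilbert function is the expected one if and only if $a$ is
balanced.

Symmetry allows us to round all the exponents in the same direction.

\begin{lem}\label{symmetric} If $a=pb+s$ with $0\leq s<p$, then
$$z_d(a)=\max\{z_d(pb)-ns,\ z_d(pb+p)\}.$$
\end{lem}

\begin{proof} Let $V_T$ be the space of syzygies of degree $d$ for the
exponents $pb+p$ on $T$ and $pb$ off $T$. Then
$V_T\cap V_{T'}=V_{T\cup T'}$ and $V_T+V_{T'}\subseteq V_{T\cap T'}$, so
$$\dim V_T+\dim V_{T'}\leq\dim V_{T\cup T'}+\dim V_{T\cap T'}.$$
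Permuting the $t_j$ shows that $\dim V_T$ depends only on $\#T$, and the
inequality shows that it is a convex function of $\#T$. The same is then true
of $\dim V_T-s(n-\#T)$. The maximum in \eqref{allsteps} is therefore attained
at $\#T=0$ or $\#T=n$.
\end{proof}

We keep track of the extreme degrees, together with their multiplicities, by
means of the integers
$$\alpha(a)=we_1+\#\{i:e_i>e_1\},\qquad\beta(a)=we_w-\#\{i:e_i<e_w\},$$
where $e_i=e_i(a)$. By Lemma \ref{basic}(ii), both are nondecreasing in $a$.
We also have
\begin{equation}\label{defects}
na-\alpha(a)=\sum_i(e_i-e_1-1)_+,\qquad
\beta(a)-na=\sum_i(e_w-1-e_i)_+.
\end{equation}
So $\alpha(a)=na=\beta(a)$ if $a$ is balanced, and $\alpha(a)<na<\beta(a)$ if
it is not.

For $q$ a power of $p$, define increasing maps $A_q,B_q:\Z\to\Z$ by
$$A_q(we+r)=wqe+r,\qquad B_q(we-r)=wqe-r\qquad(e\in\Z,\ 0\leq r<w).$$
Then $A_pA_q=A_{pq}$ and $B_pB_q=B_{pq}$. Lemma \ref{basic}(iii) gives
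$\alpha(qa)=A_q(\alpha(a))$ and $\beta(qa)=B_q(\beta(a))$.

\begin{prop}\label{intervals} Let $a\geq 0$.
\begin{itemize}
\item[(i)] For every power $q$ of $p$ and every integer $c\geq 0$,
$$\max\{na-\alpha(a),\ \beta(a)-na\}\geq
\min\{na-A_q(nc),\ B_q(nc)-na\}.$$
\item[(ii)] If $a$ is not balanced, there are a power $q>1$ of $p$ and a
positive integer $c$, not divisible by $w$, such that
$$A_q(nc)\leq\alpha(a)<na<\beta(a)\leq B_q(nc).$$
\end{itemize}
\end{prop}

\begin{proof} If $a\leq qc$, then
$\alpha(a)\leq\alpha(qc)=A_q(\alpha(c))\leq A_q(nc)$. If $a\geq qc$, then in
the same way $\beta(a)\geq B_q(nc)$. This proves (i).

We prove (ii) by induction on $a$. The integers $0$ and $1$ are balanced, so
$a\geq 2$. We first show that one of $b=\lfloor a/p\rfloor$ and
$b=\lceil a/p\rceil$ satisfies
\begin{equation}\label{nested}
\alpha(pb)\leq\alpha(a)\quad\text{and}\quad\beta(a)\leq\beta(pb).
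\end{equation}
This is trivial if $p\mid a$. Otherwise, apply Lemma \ref{symmetric} with
$d=e_1(a)$. There are two cases.

Suppose that $z_d(a)=z_d(pb)$ for $b=\lceil a/p\rceil$. Since
$e_i(pb)\geq e_i(a)\geq d$, each side counts the basis elements of degree
$d$. Thus the least degree and its multiplicity are the same for $a$ and for
$pb$, and $\alpha(pb)=\alpha(a)$. The inequality for $\beta$ holds by
monotonicity.

Suppose instead that $z_d(a)=z_d(pb)-n(a-pb)$ for $b=\lfloor a/p\rfloor$. The
identity
$$\sum_i(e_i(a)-d-1)_+=z_d(a)+na-w(d+1)$$
shows that its left side is unchanged when $a$ is replaced by $pb$. Since
$e_i(pb)\leq e_i(a)$, it follows that $e_i(pb)=e_i(a)$ whenever
$e_i(a)\geq d+2$. As $a$ is not balanced, this applies to all basis elements
of the largest degree. Thus $\beta(pb)=\beta(a)$, and the inequality for
$\alpha$ holds by monotonicity. This establishes \eqref{nested}.

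If $b$ is balanced, \eqref{nested} gives the desired inequalities with $q=p$
and $c=b$. If not, then since $b<a$ we may apply the induction hypothesis to
$b$, obtaining $q$ and $c$. Applying $A_p$ and $B_p$ and using
\eqref{nested}, we see that $pq$ and $c$ work for $a$. In either case
$A_q(nc)<B_q(nc)$ for the resulting pair, which forces $w\nmid c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equal}] By Proposition \ref{intervals},
$a$ fails to be balanced if and only if $A_q(nc)<na<B_q(nc)$ for some $q>1$
and some $c>0$ not divisible by $w$. Since $nc\equiv c\pmod w$, we can write
$nc=we+r$, where $r$ is the remainder of $c$. Then
\begin{equation}\label{endpoints}
\begin{aligned}
A_q(nc)&=wqe+r=qnc-(q-1)r,\\
B_q(nc)&=wq(e+1)-(w-r)=qnc+(q-1)(w-r),
\end{aligned}
\end{equation}
and the theorem follows.
\end{proof}

\section{Two examples}\label{s-examples}

Our first example shows that different powers of $p$ can combine to produce a
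defect which none of them detects alone. The second shows that the generality
hypothesis cannot be removed.

\begin{ex} Let $p=2$, $a=(7,10,10,10)$ and $d=10$. The carry sets are as
follows.
$$\begin{array}{c|ccccc}
u & 0,2,8,10 & 1,9 & 4,6 & 5 & 3,7\\ \hline
C_{10}(u) & \emptyset & \{2\} & \{8\} & \{2,8\} & \{2,4,8\}
\end{array}$$
The weight $1-\nu(u)$ is $1$ for $u\leq 6$, is $0$ for $u=7,8,9$, and is $-3$
for $u=10$. The expected value of $\dim(S/I)_{10}$ is $4$.

The carry-closed sets $U_q=\{u:q\in C_{10}(u)\}$ for $q=2,4,8$ have weights
$3$, $1$ and $4$, so none of them exceeds the expected value. However,
$U_2\cup U_8$ has weight $5$, and this is the maximum. Thus
$\dim(S/I)_{10}=5$.

To see this directly, take $\ell_1=x$. All tenth powers lie in the span of
$x^{10}$, $x^8y^2$, $x^2y^8$ and $y^{10}$. Three general ones therefore add
only two dimensions to the four-dimensional space $x^7S_3$.
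\end{ex}

\begin{ex}\label{special} Let $q$ be a power of $p$. We have
$$(x-ty)^{q+1}=x^{q+1}-t\,x^qy-t^q\,xy^q+t^{q+1}y^{q+1}.$$
Four general forms of this shape are linearly independent. On the other hand,
those with $t\in\mathbb F_q$ span a space of dimension at most $3$. Hence for
$n\geq 4$, no tuple of linear forms over $\overline{\mathbb F}_p$ is general
for all exponents at once. For $n\leq 3$ the issue does not arise, since all
tuples of distinct lines are projectively equivalent.
\end{ex}

\section{Hilbert--Kunz functions and further discussion}\label{s-further}

We finish with the application to Hilbert--Kunz theory. Infinitely many
exponents are involved, so in view of Example \ref{special} we work with the
generic forms $\ell_j$ over $K$. For $n\geq 3$ and positive integers
$m_1,\dots,m_n$, let
$$R=S_K[X_1,\dots,X_n]/(X_1^{m_1}-\ell_1,\dots,X_n^{m_n}-\ell_n).$$
Eliminating $x$ and $y$ exhibits $R$ as the complete intersection in
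$K[X_1,\dots,X_n]$ of $n-2$ generic linear combinations of the $X_j^{m_j}$.
For $n=3$ it is the diagonal surface studied by Han \cite{han}.

The {\bf Hilbert--Kunz function} of $R$ is
$\mathrm{HK}(Q)=\dim_K R/(X_1^Q,\dots,X_n^Q)$, for $Q$ a power of $p$. The
limit $\ehk(R)=\lim\mathrm{HK}(Q)/Q^2$ exists by \cite{mo}.

\begin{cor}\label{hkfunction} Let $L(a)$ be the sum over all $d\geq 0$ of the
maximum in Theorem \ref{main} a). Then
$$\mathrm{HK}(Q)=\sum_{0\leq r_j<m_j}
L\Big(\Big\lceil\frac{Q-r_1}{m_1}\Big\rceil,\dots,
\Big\lceil\frac{Q-r_n}{m_n}\Big\rceil\Big).$$
\end{cor}

\begin{proof} The ring $R$ is graded by $\prod_j\Z/m_j\Z$. Its graded pieces
are the free $S_K$-modules generated by the monomials $\prod_jX_j^{r_j}$ with
$0\leq r_j<m_j$. The ideal $(X_j^Q)$ is homogeneous, and meets such a piece
in the multiples of $\ell_j^{\lceil(Q-r_j)/m_j\rceil}$. Now apply Theorem
\ref{main}.
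\end{proof}

When the $m_j$ are equal, the results of \S\ref{s-equal} give a congruence
criterion.

\begin{thm}\label{hkmult} Suppose that $m_1=\dots=m_n=m$. Then
$$\ehk(R)\geq\frac{n\,m^{n-2}}{2(n-1)}.$$
Equality holds if and only if, for every $P\in\{1,p,p^2,\dots\}$, the number
$$\xi_P=\frac{nP}{m(n-1)}$$
is either an integer or at distance less than $1$ from a multiple of $n$.
\end{thm}

\begin{proof} We use the notation of \S\ref{s-equal}, with
$a=\lfloor Q/m\rfloor$. Thus
\begin{equation}\label{approx}
w\xi_Q-n<na\leq w\xi_Q.
\end{equation}
Every exponent in Corollary \ref{hkfunction} is $a$ or $a+1$. By
\eqref{length} and Lemma \ref{basic}, changing one exponent by $1$ changes
the colength by $O(Q)$. Hence
$$\mathrm{HK}(Q)=m^n\Big(\frac{na^2}{2w}
+\frac12\sum_i\Big(e_i(a)-\frac{na}{w}\Big)^2\Big)+O(Q).$$
This gives the inequality. Put $\sigma=e_w(a)-e_1(a)$. The sum of squares
lies between $\sigma^2/2$ and $w\sigma^2$. So equality holds if $\sigma$ is
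bounded, and fails if $\sigma$ is at least a fixed positive multiple of $Q$
for large $Q$. By \eqref{defects}, both $na-\alpha(a)$ and $\beta(a)-na$ lie
between $\sigma-1$ and $w\sigma$.

Call an integer $e\geq 0$ {\bf exceptional} if $e\not\equiv 0,-1\pmod n$.
Since $w\equiv-1\pmod n$, this holds exactly when $we+r=nc$ for some integers
$c$ and $r$ with $0<r<w$. The condition in the theorem says that no $\xi_P$
lies in an open interval $(e,e+1)$ with $e$ exceptional.

Suppose that $\xi_P$ does lie in such an interval, and let $c$ be as above.
For $Q=qP$ we have $\xi_Q=q\xi_P$, so \eqref{endpoints} and \eqref{approx}
give
$$na-A_q(nc)=wq(\xi_P-e)+O(1),\qquad B_q(nc)-na=wq(e+1-\xi_P)+O(1).$$
By Proposition \ref{intervals}(i), $\sigma$ grows linearly with $Q$, and the
inequality is strict.

Conversely, suppose the condition holds, and that $a$ is not balanced. Take
$q$ and $c$ as in Proposition \ref{intervals}(ii), and write $nc=we+r$ with
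$0<r<w$. Then $e$ is exceptional, and in particular $e\geq 1$. From
$wqe<na\leq nQ/m$ we get $q<nQ/w<pQ$, so $P=Q/q$ lies in
$\{1,p,p^2,\dots\}$. The same inequalities give $\xi_P>e$, and hence
$\xi_P\geq e+1$ by hypothesis. Therefore
$$\sigma-1\leq\beta(a)-na\leq wq(e+1)-na\leq w\xi_Q-na<n.$$
So $\sigma$ is bounded, and equality holds.
\end{proof}

\begin{rem} If $p\nmid m$, then $R$ is the homogeneous coordinate ring of a
smooth curve of degree $m^{n-2}$ in $\PP^{n-1}$. In this case the lower bound
follows from the work of Brenner \cite{br} and Trivedi \cite{tr}, which also
shows that equality is equivalent to strong semistability of the restriction
of $\Omega_{\PP^{n-1}}$ to the curve. Theorem \ref{hkmult} decides when this
happens.

For instance, take $m=2$ and $p$ odd. For $n=4$ the curve is an elliptic
quartic, and the condition holds for every $p$. For $n=5$ it is the generic
canonical curve of genus $5$ cut out by three diagonal quadrics, and the
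condition holds exactly when $p\equiv\pm1\pmod 8$.
\end{rem}

\begin{rem} General linear forms in any number of variables restrict to
general linear forms on a general line. Our results therefore give the
generic splitting type of the syzygy sheaf of their powers. They do not give
the Hilbert function in three or more variables. There a condition of
divisibility by $\ell^a$ is imposed along a hyperplane of positive dimension,
and Lemma \ref{wronskian} no longer applies. We have also left open the
description of the special configurations of points of $\PP^1$ for which the
Hilbert function exceeds the value in Theorem \ref{main}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{br}
H.~Brenner, \emph{The rationality of the Hilbert--Kunz multiplicity in graded
dimension two}, Math. Ann. \textbf{334} (2006), 91--110.

\bibitem{bk}
H.~Brenner and A.~Kaid, \emph{A note on the weak Lefschetz property of
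monomial complete intersections in positive characteristic}, Collect. Math.
\textbf{62} (2011), 85--93.

\bibitem{carry}
B.~Cattell-Ravdal, E.~Delargy, A.~Ganguly, S.~Guan, T.~Karn, M.~Perlman and
S.~Sivakumar, \emph{Ideals preserved by linear changes of coordinates in
positive characteristic}, arXiv:2404.10544.

\bibitem{doty}
S.~Doty, \emph{Submodules of symmetric powers of the natural module for
$\GL_n$}, Invariant theory, Contemp. Math. \textbf{88}, Amer. Math. Soc.,
1989, 185--191.

\bibitem{flos}
R.~Fr\"oberg, S.~Lundqvist, A.~Oneto and B.~Shapiro, \emph{Algebraic stories
from one and from the other pockets}, arXiv:1801.01692.

\bibitem{gv}
A.~Garc\'{\i}a and J.~F. Voloch, \emph{Wronskians and linear independence in
fields of prime characteristic}, Manuscripta Math. \textbf{59} (1987),
457--469.

\bibitem{gs}
A.~V. Geramita and H.~Schenck, \emph{Fat points, inverse systems, and
piecewise polynomial functions}, J. Algebra \textbf{204} (1998), 116--128.

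\bibitem{han}
C.~Han, \emph{The Hilbert--Kunz function of a diagonal hypersurface}, Ph.D.
thesis, Brandeis University, 1991.

\bibitem{hm}
C.~Han and P.~Monsky, \emph{Some surprising Hilbert--Kunz functions}, Math.
Z. \textbf{214} (1993), 119--135.

\bibitem{ik}
A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and
determinantal loci}, Lecture Notes in Math. \textbf{1721}, Springer, 1999.

\bibitem{ka}
I.~Kaplansky, \emph{An introduction to differential algebra}, Hermann, 1957.

\bibitem{lz}
J.~Li and F.~Zanello, \emph{Monomial complete intersections, the weak
Lefschetz property and plane partitions}, Discrete Math. \textbf{310} (2010),
3558--3570.

\bibitem{mo}
P.~Monsky, \emph{The Hilbert--Kunz function}, Math. Ann. \textbf{263} (1983),
43--49.

\bibitem{mason}
P.~Monsky, \emph{Mason's theorem and syzygy gaps}, J. Algebra \textbf{303}
(2006), 373--381.

\bibitem{mt}
P.~Monsky and P.~Teixeira, \emph{$p$-Fractals and power series---I. Some 2
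variable results}, J. Algebra \textbf{280} (2004), 505--536.

\bibitem{os}
B.~Osserman, \emph{Linear series and the existence of branched covers},
Compos. Math. \textbf{144} (2008), 89--106.

\bibitem{sv}
K.-O. St\"ohr and J.~F. Voloch, \emph{Weierstrass points and curves over
finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{te}
P.~Teixeira, \emph{Syzygy gap fractals---I. Some structural results and an
upper bound}, J. Algebra \textbf{350} (2012), 132--162.

\bibitem{tr}
V.~Trivedi, \emph{Semistability and Hilbert--Kunz multiplicities for curves},
J. Algebra \textbf{284} (2005), 627--644.

\end{thebibliography}
\end{document}
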